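\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Laplace expansion and limit shapes]
{Laplace expansion and limit shapes for skew Howe duality}
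\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nazarov, Postnova, and Scrimshaw on the limit shapes of random Young diagrams for the dual pairs $(GL_n, GL_k)$, $(SO_{2r+1}, \Pin_{2s})$, $(Sp_{2r}, Sp_{2s})$, and $(O_{2r}, SO_{2s})$.
By the Weyl dimension formula, the probabilities of the diagrams are the terms in the Laplace expansion of one determinant.
Its two blocks of columns span complementary invariant subspaces of a tridiagonal matrix, and the limit shape is obtained from the diagonal entries of the powers of this matrix.
The same argument covers all four pairs and uses only linear algebra and elementary probability.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Skew Howe duality~\cite{Howe95} decomposes an exterior algebra without multiplicities under the action of a pair of classical groups $(G_1, G_2)$.
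The components are labeled by Young diagrams inside a rectangle, and their relative dimensions form a probability measure on these diagrams.
Nazarov, Postnova, and Scrimshaw~\cite[Thm.~5.1]{NPS21} showed for four families of dual pairs that the random diagram converges uniformly to an explicit curve as the rectangle grows.
Their proof begins with product formulas for the multiplicities, which come from crystals, lattice paths, and determinant evaluations.
These formulas lead to a variational problem, which is solved by a Riemann--Hilbert method, and the convergence is established as in~\cite{NNP20}.

Several other approaches are known for $(GL_n, GL_k)$, where the measure is the Krawtchouk ensemble~\cite{Johansson02}.
They use saddle point analysis~\cite{GTW01,BNNS24}, random rectangular tableaux~\cite{PS18}, or moments of orthogonal polynomials~\cite{Ledoux05}.
The most direct one is due to Borodin and Olshanski~\cite[Sec.~5]{BO07}.
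They regard the Krawtchouk kernel as a spectral projection of a difference operator and sketch how its bulk limit follows from strong resolvent convergence.

For the symplectic pair, Nazarov and Selemenchuk~\cite{NS25} found the bulk limit by applying steepest descent to a Christoffel transform of the Krawtchouk polynomials.
Nazarov, Nikitin, and Selemenchuk~\cite{NNS26} then transferred local limits from the Krawtchouk kernel to its Christoffel transforms.
They use the even and odd parts of the kernel and a rank-one comparison, and they also give an interpretation by spectral projections.
Both papers start from the product formula for the measure.
A general law of large numbers for all classical series, based on the asymptotics of characters, is due to Bufetov and Gorin~\cite{BG15}.

In this paper, we pass directly from the definition of the measure to a spectral projection.
The dimensions of the $G_1$-module and of the $G_2$-module are complementary minors of one square matrix.
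Its two blocks of columns span invariant subspaces for the operator
\[
\phi(y) \longmapsto (h-y)\,\phi(y+1) + (h+y)\,\phi(y-1),
\]
on which the eigenvalues are respectively larger and smaller than $k-n$.
The dual pair determines only the range of $y$ and the boundary condition at its left end, and a walk of bounded length in the bulk does not reach the boundary.
Hence one count of closed walks gives all four limit shapes.
We need no multiplicity formula, orthogonal polynomials, or convergence theorem for operators, and there is no step transferring the result from $GL_n$ to the other groups.
From representation theory we use only the duality itself, which defines the measure, and the Weyl dimension formula.

Let us indicate the origin of the ingredients.
The use of a spectral projection is the idea of~\cite{BO07}, and the role of parity appears in~\cite{NNS26}; these are the closest earlier works.
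Laplace expansion is a standard way to prove dual Cauchy identities (see, \textit{e.g.},~\cite{BG06}).
Arcsine laws and path counting for tridiagonal matrices appear in~\cite{KVA99,Ledoux05,Hardy18}.
Corollary~\ref{cor:bernoulli} is an instance of a general property of determinantal processes~\cite{HKPV06}, and the passage from pointwise to uniform convergence is standard (\textit{cf.}~\cite{BNNS24}).
Our contribution is the direct route of Section~\ref{sec:determinant}, which treats the four pairs at once.

Section~\ref{sec:skew_howe} defines the measures and writes them in terms of particles and holes.
Section~\ref{sec:determinant} gives the determinant formula.
Section~\ref{sec:limit_shapes} states and proves the limit shape theorem, and Section~\ref{sec:problem} poses a question.

\section{Dual pairs and measures on Young diagrams}
\label{sec:skew_howe}

\subsection{Skew Howe duality}

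We refer to the four dual pairs as types A, B, C, and D, and we define $r$ and $s$ in terms of $n$ and $k$ by the table below.
For a Young diagram $\lambda$ with at most $r$ rows and $s$ columns, let $\nu = \overline{\lambda}'$ be the conjugate of its complement in the $r \times s$ rectangle, so that $\nu_j = r - \lambda'_{s+1-j}$.

Skew Howe duality~\cite{Howe95,AR96} states that the irreducible $G_1 \times G_2$-components of $\bigwedge(\CC^n \otimes \CC^s)$ are labeled by these diagrams, and that the components with diagram $\lambda$ have the following total dimension $d(\lambda)$.
Here $V_{\mathfrak{g}}(\cdot)$ is the irreducible module with the given highest weight and $\omega = (\frac12, \dotsc, \frac12)$.
\[
\begin{array}{ccccl}
\toprule
\text{type} & (G_1, G_2) & n & k & d(\lambda) \\ \midrule
\mathrm{A} & (GL_r, GL_s) & r & s & \dim V_{\gl_r}(\lambda) \dim V_{\gl_s}(\nu) \\
\mathrm{B} & (SO_{2r+1}, \Pin_{2s}) & 2r+1 & 2s & 2 \dim V_{\so_{2r+1}}(\lambda) \dim V_{\so_{2s}}(\nu + \omega) \\
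\mathrm{C} & (Sp_{2r}, Sp_{2s}) & 2r & 2s & \dim V_{\spn_{2r}}(\lambda) \dim V_{\spn_{2s}}(\nu) \\
\mathrm{D} & (O_{2r}, SO_{2s}) & 2r & 2s & 2 \dim V_{\so_{2r}}(\lambda) \dim V_{\so_{2s}}(\nu) \\
\bottomrule
\end{array}
\]
In type B, the factor $2$ appears because the $\Pin_{2s}$-module is the sum of two $\so_{2s}$-modules whose highest weights differ in the sign of the last coordinate.
In type D, exactly one of $\lambda_r$ and $\nu_s$ is nonzero, and the two signs of this coordinate give two $\so_{2r} \oplus \so_{2s}$-summands with the same diagram.
Comparing dimensions shows that
\begin{equation}
\label{eq:measure}
\mu(\lambda) = 2^{-ns} d(\lambda)
\end{equation}
is a probability measure. It is the law of the random diagram in~\cite[Thm.~5.1]{NPS21}.

\subsection{Particles and holes}

We attach to each type a shift $\delta$, a set of sites
\[
X = \{\delta, \delta+1, \dotsc, h\}, \qquad h = \delta + r + s - 1,
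\]
and two sets of exponents $E_1$ and $E_2$ of sizes $r$ and $s$:
\begin{equation}
\label{eq:table}
\begin{array}{ccccc}
\toprule
\text{type} & \delta & 2h & E_1 & E_2 \\ \midrule
\mathrm{A} & -(n+k-1)/2 & n+k-1 & \{0, 1, \dotsc, n-1\} & \{0, 1, \dotsc, k-1\} \\
\mathrm{B} & 1/2 & n+k-2 & \{1, 3, \dotsc, n-2\} & \{0, 2, \dotsc, k-2\} \\
\mathrm{C} & 1 & n+k & \{1, 3, \dotsc, n-1\} & \{1, 3, \dotsc, k-1\} \\
\mathrm{D} & 0 & n+k-2 & \{0, 2, \dotsc, n-2\} & \{0, 2, \dotsc, k-2\} \\
\bottomrule
\end{array}
\end{equation}
The \emph{particles} and the \emph{holes} of $\lambda$ are
\[
\mcA = \{\lambda_i + r - i + \delta \mid 1 \leq i \leq r\},
\qquad
\mcB = \{\nu_j + s - j + \delta \mid 1 \leq j \leq s\}.
\]
They are the positions of the vertical and of the horizontal steps in the path separating $\lambda$ from its complement.
Thus $X = \mcA \sqcup \mcB$, and each $r$-element subset of $X$ comes from exactly one diagram (see also~\cite[Ch.~I, (1.7)]{Macdonald95}).

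Let $z_1 > \cdots > z_m$ be the coordinates of a highest weight plus the Weyl vector.
The Weyl dimension formula~\cite[Sec.~24]{FH91} says that, up to a factor depending only on the Lie algebra, the dimension of the module is
\[
\prod_{i<j} (z_i - z_j),
\qquad
\prod_i z_i \prod_{i<j} (z_i^2 - z_j^2),
\qquad
\prod_{i<j} (z_i^2 - z_j^2)
\]
for $\gl_m$, for $\so_{2m+1}$ or $\spn_{2m}$, and for $\so_{2m}$, respectively.
Each of these is a Vandermonde determinant.
The coordinates of the two modules in $d(\lambda)$ are $\mcA$ and $\mcB$, up to an irrelevant translation in type A.
Therefore
\begin{equation}
\label{eq:two_minors}
\mu(\lambda) = \kappa \, \det[a^e]_{a \in \mcA,\, e \in E_1} \cdot \det[b^e]_{b \in \mcB,\, e \in E_2},
\end{equation}
where $\kappa > 0$ does not depend on $\lambda$.
Sites and exponents are listed in decreasing order, and $0^0 = 1$.

\section{A determinant formula for the measure}
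\label{sec:determinant}

\subsection{Laplace expansion}

Consider the two matrices
\[
U = [\,y^e\,]_{y \in X,\, e \in E_1},
\qquad
W = [\,(-1)^{h-y} y^e\,]_{y \in X,\, e \in E_2}.
\]
Placed side by side, they form a square matrix $[U, W]$.

\begin{lemma}
\label{lemma:laplace}
The column spaces of $U$ and $W$ are complementary in $\RR^X$.
Let $P$ be the projection onto the first along the second.
For $I \subseteq X$, let $P_I$ be the corresponding principal submatrix.
Then
\begin{equation}
\label{eq:generating}
\EE\, z^{\abs{\mcA \cap I}} = \det\bigl(1 + (z-1) P_I\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the diagonal matrix with entries $z$ on $I$ and $1$ on $X \setminus I$.
Expand $\det[ZU, W]$ along its first $r$ columns.
The site $y$ is in row $h - y + 1$, so the term using the rows $\mcA$ has Laplace sign $\prod_{a \in \mcA} (-1)^{h-a}$, up to a sign common to all terms.
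The complementary rows of $W$ contribute the factor $\prod_{b \in \mcB} (-1)^{h-b}$.
Since $X = \mcA \sqcup \mcB$, the product of these two signs does not depend on $\mcA$.
By~\eqref{eq:two_minors},
\[
\det[ZU, W] = \pm \kappa^{-1} \sum_{\lambda} \mu(\lambda)\, z^{\abs{\mcA \cap I}}.
\]
Setting $z = 1$ shows that $[U, W]$ is invertible, which is the first claim.
From $PU = U$ and $PW = 0$ we get $[ZU, W] = \bigl(1 + (Z-1)P\bigr) [U, W]$.
Hence $\EE\, z^{\abs{\mcA \cap I}} = \det\bigl(1 + (Z-1)P\bigr)$.
The rows of this matrix outside $I$ are rows of the identity matrix, and~\eqref{eq:generating} follows.
\end{proof}

\subsection{A tridiagonal matrix}

Define an operator $T$ on $\RR^X$ by
\begin{equation}
\label{eq:T}
(T\phi)(y) = (h-y)\,\phi(y+1) + (h+y)\,\phi(y-1).
\end{equation}
The value $\phi(h+1)$ has coefficient zero, and so does $\phi(\delta - 1)$ in type A.
In types B, C, and D we set, respectively,
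\begin{equation}
\label{eq:boundary}
\phi(-\tfrac12) = -\phi(\tfrac12),
\qquad
\phi(0) = 0,
\qquad
\phi(-1) = \phi(1).
\end{equation}
The matrix $T$ is tridiagonal, with positive entries directly above and below the diagonal.
Let $S$ be a positive diagonal matrix with $S_{y+1,y+1}^2 / S_{yy}^2 = T_{y+1,y} / T_{y,y+1}$.
Then $J = S^{-1} T S$ is real and symmetric.
In particular, $T$ is diagonalizable with real eigenvalues.

\begin{lemma}
\label{lemma:spectral}
The matrix $P$ is the spectral projection of $T$ for the eigenvalues larger than $k - n$.
\end{lemma}

\begin{proof}
The formulas for the columns of $U$ and $W$ define functions on $h + \ZZ$.
The function $(-1)^{h-y}$ is odd in type B and even in types C and D.
So by~\eqref{eq:table}, all columns are odd functions in types B and C and even functions in type D.
They therefore satisfy~\eqref{eq:boundary}, and in every type we may apply~\eqref{eq:T} to their formulas.
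We have
\[
T y^e = h\bigl((y+1)^e + (y-1)^e\bigr) - y\bigl((y+1)^e - (y-1)^e\bigr) = (2h - 2e)\, y^e + \cdots,
\]
where the dots stand for monomials of lower degree and the same parity.
Moreover, the expression~\eqref{eq:T} anticommutes with multiplication by $(-1)^{h-y}$.
Thus $T$ acts triangularly on the columns of $U$, with eigenvalues $2h - 2e$ for $e \in E_1$, and on the columns of $W$, with eigenvalues $2e - 2h$ for $e \in E_2$.

Let $e_i = \max E_i$.
Each row of~\eqref{eq:table} satisfies $e_2 - e_1 = k - n$ and $e_1 + e_2 < 2h$.
Hence $2e_2 - 2h < k - n < 2h - 2e_1$, so $k - n$ separates the two sets of eigenvalues.
\end{proof}

\begin{cor}
\label{cor:bernoulli}
For $y \in X$, the probability that $y \in \mcA$ is $P_{yy}$.
For $I \subseteq X$, the variance of $\abs{\mcA \cap I}$ is at most $\abs{I}/4$.
\end{cor}

\begin{proof}
The first claim is~\eqref{eq:generating} for $I = \{y\}$.
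By Lemma~\ref{lemma:spectral}, $S^{-1} P S$ is a spectral projection of $J$, hence an orthogonal projection.
As $S$ is diagonal, $P_I$ is similar to a principal submatrix of it, and so the eigenvalues $p_j$ of $P_I$ lie in $[0,1]$.
Now~\eqref{eq:generating} equals $\prod_j (1 - p_j + p_j z)$, the generating function of a sum of $\abs{I}$ independent Bernoulli variables.
\end{proof}

\begin{ex}
Consider $(SO_3, \Pin_4)$, so that $X = \{\frac12, \frac32, \frac52\}$ and $k - n = 1$.
With the sites in increasing order,
\[
T = \begin{bmatrix} -3 & 2 & 0 \\ 4 & 0 & 1 \\ 0 & 5 & 0 \end{bmatrix},
\qquad
P = \frac{1}{16} \begin{bmatrix} 2 & 3 & 1 \\ 6 & 9 & 3 \\ 10 & 15 & 5 \end{bmatrix}.
\]
The eigenvalues of $T$ are $3, -1, -5$.
The diagonal of $P$ agrees with the dimensions $8, 36, 20$ of the components of the $64$-dimensional space $\bigwedge(\CC^3 \otimes \CC^2)$.
\end{ex}

\section{Limit shapes}
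\label{sec:limit_shapes}

For an integer $j \geq 0$, let $\xi_j = 1$ if $j + \delta \in \mcA$ and $\xi_j = 0$ otherwise.
The upper boundary of the diagram, rotated and scaled by $1/n$, is the graph of
\begin{equation}
\label{eq:f_n}
f_n(x) = 1 + \int_0^x \bigl(1 - 2\xi_{\lfloor nt \rfloor}\bigr) \, dt, \qquad x \geq 0.
\end{equation}
Fix $c > 0$.
Put $L = c + 1$ and $\widetilde{t} = t - \frac{c+1}{2}$ in type A, and put $L = \frac{c+1}{2}$ and $\widetilde{t} = t$ in types B, C, and D.
For $c \neq 1$, define
\begin{equation}
\label{eq:rho}
\rho(u) = \frac{1}{2\pi} \left[ \arctan \frac{2c - (c+1)u}{\abs{c-1}\sqrt{c - u^2}} + \arctan \frac{2c + (c+1)u}{\abs{c-1}\sqrt{c - u^2}} \right]
\end{equation}
if $\abs{u} < \sqrt{c}$ and $\rho(u) = 0$ otherwise.
For $c = 1$, let $\rho = \frac12$.

\begin{thm}[{\cite[Thm.~5.1]{NPS21}}]
\label{thm:limit_shape}
Let $n, k \to \infty$ with $k/n \to c$.
In each of the types A, B, C, and D, we have $\sup_{0 \leq x \leq L} \abs{f_n(x) - f(x)} \to 0$ in probability under the measure~\eqref{eq:measure}, where
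\[
f(x) = \begin{cases}
\displaystyle 1 + \int_0^x \bigl(1 - 2\rho(\widetilde{t}\,)\bigr) \, dt & \text{if } c \geq 1, \\[10pt]
\displaystyle 1 + \int_0^x \bigl(2\rho(\widetilde{t}\,) - 1\bigr) \, dt & \text{if } c < 1.
\end{cases}
\]
\end{thm}

\begin{remark}
The hypothesis $k/n = c + O(1/n)$ of~\cite{NPS21} is not needed.
The statement there has $c - 1$ in the denominators of~\eqref{eq:rho}.
For $c < 1$ this must be read as $1 - c$, as in the proof of~\cite[Lemma~5.2]{NPS21}, since otherwise $f$ would have slopes below $-1$.
In types B, C, and D, we have translated the diagram vertically so that $f_n(0) = 1 = f(0)$.
Other conventions for the horizontal position differ from ours by a bounded number of boxes, which changes $f_n$ by $O(1/n)$.
\end{remark}

\subsection{The density of particles}

For $\abs{u} < \frac{c+1}{2}$, set $R = \sqrt{(c+1)^2 - 4u^2} > 0$.
Let $\theta$ be uniform on $[0, \pi]$, and let $\sigma(u)$ be the probability that $R \cos\theta > c - 1$.

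\begin{lemma}
\label{lemma:density}
For every $t \in (0, L)$, we have $\EE\, \xi_{\lfloor nt \rfloor} \to \sigma(\widetilde{t}\,)$.
\end{lemma}

\begin{proof}
Let $y = \lfloor nt \rfloor + \delta$ and $u = \widetilde{t}$.
Then $y/n \to u$ and $h/n \to \frac{c+1}{2}$.
Since $(r+s)/n \to L$, the site $y$ lies in $X$ for large $n$, and its distance from both ends of $X$ tends to infinity.

Choose an orthonormal basis of eigenvectors $v_j$ of $J$, with eigenvalues $\tau_j$.
Let $\eta_n$ be the probability measure placing mass $v_j(y)^2$ at $\tau_j/n$ for each $j$.
Conjugation by $S$ preserves diagonal entries, so the $m$-th moment of $\eta_n$ is $n^{-m} (T^m)_{yy}$.
For the same reason, Lemma~\ref{lemma:spectral} and Corollary~\ref{cor:bernoulli} give
\begin{equation}
\label{eq:tail}
\EE\, \xi_{\lfloor nt \rfloor} = P_{yy} = \eta_n\bigl( (k/n - 1, \infty) \bigr).
\end{equation}

Fix $m$.
For large $n$, a walk of length $m$ from $y$ cannot reach an end of $X$.
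Hence $n^{-m} (T^m)_{yy}$ is a sum over the closed walks with $m$ steps $\pm 1$.
By~\eqref{eq:T}, each step $\pm 1$ has weight $\frac{c+1}{2} \mp u + o(1)$, and the product of these two limiting weights is $(R/2)^2$.
A closed walk has equally many steps of each kind.
The $m$-th moment of $\eta_n$ is therefore zero for odd $m$, and it tends to $\binom{m}{m/2} (R/2)^m$ for even $m$.

These are the moments of the bounded random variable $R \cos\theta$, so $\eta_n$ converges weakly to its law by the method of moments.
This law has no atoms and $k/n - 1 \to c - 1$, so~\eqref{eq:tail} tends to $\sigma(u)$.
\end{proof}

\begin{lemma}
\label{lemma:arccos}
On $\abs{u} < \frac{c+1}{2}$, we have $\sigma = \rho$ if $c \geq 1$ and $\sigma = 1 - \rho$ if $c < 1$.
\end{lemma}

\begin{proof}
For $c = 1$ both sides are $\frac12$, so let $\gamma = \abs{c-1} > 0$.
By the symmetry of $\cos\theta$, it suffices to show that $\rho(u)$ is the probability that $R\cos\theta > \gamma$.
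Note that $R^2 = \gamma^2 + 4(c - u^2)$.
If $\abs{u} \geq \sqrt{c}$, then $R \leq \gamma$ and both quantities vanish.
Otherwise put $w = \sqrt{c - u^2}$.
Expanding both sides shows that
\[
\bigl(\gamma w + i(2c - (c+1)u)\bigr) \bigl(\gamma w + i(2c + (c+1)u)\bigr) = c\,(\gamma + 2iw)^2.
\]
All three complex numbers in parentheses have positive real part, so comparing arguments gives $\pi \rho(u) = \arg(\gamma + 2iw) = \arccos(\gamma/R)$, as required.
\end{proof}

\subsection{Convergence of the diagrams}

\begin{proof}[Proof of Theorem~\ref{thm:limit_shape}]
Fix $x \in [0, L]$.
By~\eqref{eq:f_n}, Lemma~\ref{lemma:density}, bounded convergence, and Lemma~\ref{lemma:arccos},
\[
\EE f_n(x) \longrightarrow 1 + \int_0^x \bigl(1 - 2\sigma(\widetilde{t}\,)\bigr) \, dt = f(x).
\]
Let $I = \{y \in X \mid y - \delta < \lfloor nx \rfloor\}$.
Then $f_n(x)$ differs by at most $2/n$ from $1 + x - \frac{2}{n} \abs{\mcA \cap I}$.
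By Corollary~\ref{cor:bernoulli}, the latter has variance at most $(r+s)/n^2 \to 0$.
Chebyshev's inequality now shows that $f_n(x) \to f(x)$ in probability.

Given $\varepsilon > 0$, choose a finite set $F \subset [0, L]$ such that each point of $[0, L]$ is within $\varepsilon/4$ of $F$.
Both $f_n$ and $f$ are $1$-Lipschitz, so
\[
\sup_{0 \leq x \leq L} \abs{f_n(x) - f(x)} \leq \frac{\varepsilon}{2} + \max_{x \in F} \abs{f_n(x) - f(x)}.
\]
The maximum exceeds $\varepsilon/2$ with probability tending to zero.
\end{proof}

\subsection{Relation to the Krawtchouk ensemble}

The following comments are not used in the proof.
In type A, the matrix $T/2h$ is the transition matrix of the Ehrenfest urn~\cite{Kac47}.
Its eigenfunctions are the Krawtchouk polynomials, and $J$ is, up to normalization, the difference operator in~\cite[Sec.~5]{BO07}.
In the other types, $T$ is the restriction of such an operator on $\{-h, \dotsc, h\}$ to odd or to even functions.
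This explains the observation of~\cite{NPS21} that the orthogonal and symplectic limit shapes are halves of the general linear one.

\section{An open problem}
\label{sec:problem}

Lemma~\ref{lemma:laplace} has an analog for characters, since the Weyl character formula is also a ratio of determinants.
It is Lemma~\ref{lemma:spectral} that depends on taking dimensions.

\begin{problem}
For which specializations of the characters in types B, C, and D is $P$ a spectral projection of a tridiagonal matrix with slowly varying entries?
\end{problem}

\end{document}
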